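\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{{\cal M}}
\newcommand{\I}{{\cal I}}
\newcommand{\K}{{\cal K}}
\newcommand{\D}{{\cal D}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}

\begin{document}
\title{On the Frattini subgroups of subgroups of the mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the intersection $\Phi_f(G)$ of the maximal subgroups of finite
index of $G$ is nilpotent, for every subgroup $G$ of a mapping class group.
This solves the last of Ivanov's fifteen problems. The main step is that a
subgroup which is not virtually abelian has a non-abelian free group in its
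image, either under the symplectic representation or under the $SO(3)$-TQFT
representations of all large prime levels.
\end{abstract}

\section{Introduction}

The Frattini subgroup $\Phi(G)$ of a group $G$ is the intersection of its
maximal subgroups. Keeping only those of finite index one gets a larger
subgroup $\Phi_f(G)$; an empty intersection is understood to be $G$. Both are
nilpotent when $G$ is finite, and Platonov \cite{Pl} proved that they remain
so when $G$ is finitely generated and linear. It is not known whether the
mapping class group $\M_g$ of a closed surface of genus $g\geq 3$ is linear,
but many theorems on linear groups have been established for its subgroups by
other means. In particular Long \cite{Lo} computed $\Phi(\M_g)$, and Ivanov
\cite{Iv1} showed that $\Phi(G)$ is nilpotent for finitely generated
$G\subset\M_g$. Their arguments are dynamical and do not control the index of
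the maximal subgroups they produce. The fifteenth problem of Ivanov's list
\cite{Iv2} asks whether $\Phi_f(G)$ is nilpotent for every finitely generated
subgroup $G$ of a mapping class group. The aim of this paper is to answer it.

A positive answer was known in several cases. Platonov's theorem applies to
those mapping class groups which are known to be linear, such as $\M_2$
\cite{BB}. Masbaum and Reid \cite{MR2} introduced the TQFT representations
into this question, and proved that $\Phi_f(G)=1$ when $G$ is $\M_g$,
$g\geq 3$, or one of its normal subgroups. Recently Detcherry, Godfard and
Santharoubane \cite{DGS} extended this to punctured surfaces and to the
subgroups containing a non-trivial subnormal subgroup, and they record the
general case as open. These results rest on the density of the TQFT
representations. Thus they concern large subgroups, and say nothing about an
arbitrary one.

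Our main result needs no hypothesis on $G$, not even finite generation.

\begin{theorem}\label{main}
Let $G$ be a subgroup of the mapping class group of a surface of finite type.
Then $\Phi_f(G)$ is nilpotent. Moreover it is finitely generated, virtually
abelian, and equal to $\Phi(G)$.
\end{theorem}

Here a surface of finite type is compact, connected and oriented, with finitely
many marked points. Homeomorphisms preserve the orientation, fix the boundary
pointwise and may permute the marked points. The proof works for any group
which contains such a mapping class group with finite index, so the other
usual conventions are covered too. Notice that $\Phi_f(G)$ can be infinite.
The mapping class group of a surface of genus $g\geq 3$ with one boundary
component is perfect, and a central element of a perfect group, here the
boundary twist, lies in every maximal subgroup.

The theorem comes from a statement about the images of subgroups. Denote by
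$\rho_p$ the projective representation of $\M_g$ in the $SO(3)$-TQFT of prime
level $p$, and by $\I_g$ the Torelli group. The letter $F_2$ stands for a free
group of rank two.

\begin{theorem}\label{tqft}
Let $g\geq 3$ and let $H\subset\M_g$ be a subgroup which is not virtually
abelian.
\begin{enumerate}
\item If $H\cap\I_g$ is not virtually abelian, then $\rho_p(H)$ contains $F_2$
for all large enough primes $p$.
\item Otherwise the image of $H$ in $Sp(2g,\Z)$ contains $F_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{linear}
Let $\Gamma$ be the mapping class group of a surface of finite type, and let
$H\subset\Gamma$ be a subgroup which is not virtually abelian. There is a
representation $\Gamma\to GL_d(\Z)$ under which the image of $H$ contains
$F_2$. The image of $H$ in $GL_d(\F_\ell)$ is then non-solvable for all but
finitely many primes $\ell$.
\end{theorem}

Let us compare the proof with an earlier one. Funar \cite{Fu} showed that the
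TQFT images of $\M_g$ are infinite, apart from a few levels, and used them as
quotients to treat a purely group-theoretic question on powers of Dehn twists.
His method was to pass to a subgroup whose image is so constrained that it can
hardly be finite unless it is commutative, and then to exhibit two elements
which do not commute. The subgroup was a pure braid group supported on a holed
sphere, and the constraint came from the list of finite subgroups of $SO(3)$.
Free subgroups were found inside these braid group images in \cite{FK}. Our
proof has a similar shape. However, an arbitrary subgroup need not meet any such
braid group, so we intersect it instead with a fixed normal subgroup $\D_g$,
the derived subgroup of the Johnson kernel. The constraint becomes arithmetic:
$\rho_p(\D_g)$ lies in a congruence subgroup in which roots are unique. Two
elements of $\rho_p(\D_g)$ which generate a virtually solvable group must then
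commute, and asymptotic faithfulness supplies two which do not.

The ingredients are not ours. The integral structure is due to Gilmer and
Masbaum \cite{GM1,GM2}, and its congruence filtration was used by Detcherry
and Santharoubane \cite{DS} to study the kernel of $\rho_p$. The closest
earlier work is that of Detcherry \cite{De}, who singled out the same subgroup
$\D_g$ in connection with the Andersen--Masbaum--Ueno conjecture \cite{AMU}
on the orders of individual elements. For the Frattini problem, elements of
infinite order in a TQFT image are not the issue; what has to be excluded is a
nilpotent image.

For surfaces with boundary, the first assertion of theorem \ref{linear} was
obtained by Hadari \cite{Ha}, in answer to a question of Lubotzky. He used the
homology of finite covers, and for such surfaces his theorem could replace
ours in the proof of theorem \ref{main}. On closed surfaces, the homology of
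covers is known to detect the positive entropy of a single mapping class
\cite{Liu}. To our knowledge theorem \ref{linear} is new in the closed case.

In \cite{MR2,DGS} the triviality of $\Phi_f$ is derived from the existence of
many finite simple quotients. A weaker form of that property holds for all
subgroups where it is not obviously obstructed:

\begin{corollary}
Let $G$ be a subgroup of the mapping class group of a surface of finite type,
having no non-trivial virtually abelian normal subgroup. Then every $x\neq 1$
in $G$ survives in a finite quotient of $G$ whose minimal normal subgroup is
unique and non-abelian.
\end{corollary}
{\em Proof:} The normal closure $N$ of $x$ in $G$ is not virtually abelian. By
theorem \ref{linear} there is a finite quotient $\overline G$ of $G$ in which
the image $\overline N$ is not solvable. Hence $\overline G$ has a non-abelian
chief factor $U/V$ with $U\subset\overline N$. Let $C$ be the centralizer of
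$U/V$ in $\overline G$. The group $\overline G/C$ contains a copy of $U/V$ as a
minimal normal subgroup with trivial centralizer, so it has no other minimal
normal subgroup. Since $U\not\subset C$ we have $\overline N\not\subset C$.
Therefore the image of $x$ is not in $C$. $\Box$

\medskip

Theorem \ref{linear} is special to mapping class groups. Formanek and Procesi
\cite{FP} proved that $Aut(F_3)$ is not linear by finding a non-abelian free
subgroup with virtually solvable image in every linear representation. Brendle
and Hamidi-Tehrani \cite{BH} showed that the groups used in that argument do
not embed in mapping class groups. Theorem \ref{linear} shows that no
obstruction of this kind exists at all.

We expect that $\rho_p(H)$ contains $F_2$ for large $p$ also in the second
case of theorem \ref{tqft}, but we do not prove this, and it is not needed
here. Our method says nothing about the Frattini problem for subgroups of
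$Out(F_n)$.

\section{Preliminaries}

\subsection{Subgroups of mapping class groups}\label{sub}

Let $\Sigma$ be a closed surface of genus $g\geq 3$. We use the following
classical facts.

\begin{itemize}
\item[(M1)] Every subgroup of $\M_g$ either is virtually abelian or contains
$F_2$ \cite{Mc,Iv1}. Abelian subgroups are finitely generated \cite{BLM}. In
particular, virtually solvable subgroups are virtually abelian.
\item[(M2)] The group $\M_g$ has trivial center and has a torsion-free subgroup
of finite index \cite{FM}.
\item[(M3)] Let $\I_g$ be the kernel of $\M_g\to Sp(2g,\Z)$, and let $\K_g$ be
the subgroup generated by the Dehn twists along separating curves. Then
$\K_g\subset\I_g$ and $\I_g/\K_g$ is abelian \cite{Jo}.
\end{itemize}

We set $\D_g=[\K_g,\K_g]$. This is a normal subgroup of $\M_g$, and by (M3) the
quotient $\I_g/\D_g$ is metabelian.

\subsection{The TQFT representations at prime level}\label{rep}

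Let $p\geq 5$ be a prime and let $\Oo$ be the ring generated by the $4p$-th
roots of unity. Fix a primitive $2p$-th root of unity $A\in\Oo$. Then
$\zeta=-A$ is a primitive $p$-th root of unity, and we put $h=1-\zeta$.

The $SO(3)$-TQFT of \cite{BHMV} associates to $\Sigma$ a finite dimensional
vector space $V_p$ over the fraction field of $\Oo$, with a projective action
$\rho_p$ of $\M_g$. This space is a quotient of the Kauffman bracket skein
module of a handlebody bounded by $\Sigma$. Suppose that a curve $\gamma$
bounds a disk in the handlebody, and that a colored graph meets this disk in a
single point, on an edge of color $c$. The Dehn twist $T_\gamma$, extended to
the handlebody, multiplies the corresponding vector by
\begin{equation}\label{twist}
(-1)^cA^{c(c+2)}=\zeta^{c(c+2)}.
\end{equation}
The operator so defined represents $\rho_p(T_\gamma)$.

A {\em lollipop tree} is a spine of the handlebody made of a tree with $g$
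leaves and of one loop attached at each leaf. We need three results.

\begin{itemize}
\item[(T1)] (Integrality, \cite{GM1}.) The space $V_p$ contains a free
$\Oo$-lattice ${\cal S}_p$ of full rank, and $\rho_p$ takes values in
$GL({\cal S}_p)/\Oo^\times$. For each lollipop tree, ${\cal S}_p$ has a basis
of the following kind. Each basis vector is a scalar multiple of a coloring of
the lollipop tree, multiplied by a polynomial in $g$ curves parallel to the $g$
loops. These curves avoid the meridian disks of the edges of the tree.
\item[(T2)] (Unitarity, \cite{BHMV}; see also \cite{MR1}.) For a suitable
embedding $\Oo\subset\C$ the invariant Hermitian form on $V_p\otimes\C$ is
definite. Hence $\rho_p(\M_g)$ is contained in a compact subgroup of
$PGL(V_p\otimes\C)$.
\item[(T3)] (Asymptotic faithfulness, \cite{FWW}; see also \cite{An}.) If
$f\in\M_g$ is not central, then $\rho_p(f)\neq 1$ for all large enough $p$.
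\end{itemize}

Identify ${\cal S}_p$ with $\Oo^n$, where $n=\dim V_p$. The group
$GL_n(\Oo)/\Oo^\times$ embeds in $PGL_n(\C)$ for every embedding of $\Oo$, so
the abstract group $\rho_p(\M_g)$ does not depend on that choice. For
$m\geq 1$ let
\[
U_m=\{X\in GL_n(\Oo);\ X\equiv 1 \ (\mbox{mod } h^m)\}.
\]
These are normal subgroups of $GL_n(\Oo)$.

\subsection{Linear groups and Frattini subgroups}

We use two standard theorems on linear groups.

\begin{itemize}
\item[(L1)] (Tits \cite{Ti}.) A subgroup of $GL_d(\C)$, and hence also a
subgroup of $PGL_d(\C)$, either is virtually solvable or contains $F_2$.
\item[(L2)] (Zassenhaus; see \cite{We}, chapter 3.) There is a number $z(d)$
such that, for every field $k$, every solvable subgroup of $GL_d(k)$ has derived
length at most $z(d)$.
\end{itemize}

If $q:G\to\overline G$ is surjective, then the preimage of a maximal subgroup of
finite index is again one. It follows that
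\begin{equation}\label{funct}
q(\Phi_f(G))\subset\Phi_f(\overline G).
\end{equation}
We also recall Frattini's argument, in the form we need.

\begin{lemma}\label{fr}
A finite normal subgroup $K$ of a group $G$ which is contained in $\Phi_f(G)$
is nilpotent.
\end{lemma}
{\em Proof:} Let $P$ be a Sylow subgroup of $K$. By Sylow's theorem
$G=K\cdot N_G(P)$, so the normalizer $N_G(P)$ has finite index. If it were
proper, it would lie in a maximal subgroup of finite index. That subgroup would
contain $K$ too, and thus all of $G$, which is absurd. So every Sylow subgroup
of $K$ is normal. $\Box$

\section{Proof of the theorems}

\subsection{Outline}

The two propositions below hold for every prime $p\geq 5$. The first one
locates the image of $\D_g$.

\begin{proposition}\label{level}
For every $x\in\D_g$ the element $\rho_p(x)$ is represented by a matrix in
$U_2$.
\end{proposition}

The second one plays the part which the classification of finite subgroups of
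$SO(3)$ plays in \cite{Fu}.

\begin{proposition}\label{comm}
Let $x,y\in\D_g$. If $\rho_p(x)$ and $\rho_p(y)$ generate a virtually solvable
group, then they commute.
\end{proposition}

We also need an elementary fact from group theory, and a reduction to closed
surfaces.

\begin{proposition}\label{va}
Let $G$ be any group. If $\Phi_f(G)$ is finitely generated and virtually
abelian, then it is nilpotent and equal to $\Phi(G)$.
\end{proposition}

\begin{lemma}\label{closed}
The mapping class group of a surface of finite type has a subgroup of finite
index which embeds in $\M_g$ for some $g\geq 3$.
\end{lemma}

These four statements are proved in the next sections. Let us derive the
theorems from them.

\medskip\noindent
{\em Proof of theorem \ref{tqft}:} Suppose that $H\cap\I_g$ is not virtually
abelian. By (M1) it contains a free group $F$ of rank two. The quotient
$F/(F\cap\D_g)$ embeds in $\I_g/\D_g$, so it is metabelian. Therefore $\D_g$
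contains the second derived subgroup of $F$, which is not abelian. Choose
$x,y\in F\cap\D_g$ with $[x,y]\neq 1$.

By (M2) and (T3) we have $\rho_p([x,y])\neq 1$ for all large enough primes $p$.
For these $p$, proposition \ref{comm} shows that $\rho_p(x)$ and $\rho_p(y)$
generate a group which is not virtually solvable. By (L1) that group contains
$F_2$.

Suppose now that $H\cap\I_g$ is virtually abelian. By (M1) the group $H$
contains a free group $F$ of rank two. The intersection $F\cap\I_g$ is a
virtually abelian normal subgroup of $F$, hence it is trivial. So $F$ embeds in
$Sp(2g,\Z)$. $\Box$

\medskip\noindent
{\em Proof of theorem \ref{linear}:} By lemma \ref{closed} there are a subgroup
$\Gamma_0\subset\Gamma$ of finite index and an embedding
$\Gamma_0\subset\M_g$ with $g\geq 3$. The group $H_0=H\cap\Gamma_0$ is not
virtually abelian.

Observe that $GL_n(\Oo)/\Oo^\times$ acts faithfully, by conjugation, on the
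additive group of $n\times n$ matrices over $\Oo$, which is a free $\Z$-module of
finite rank. Thus in either case of theorem \ref{tqft} we obtain a
representation $r$ of $\M_g$ on a free $\Z$-module of finite rank, such that
$r(H_0)$ contains $F_2$.

Let $R:\Gamma\to GL_d(\Z)$ be the representation induced from the restriction
of $r$ to $\Gamma_0$. As a representation of $\Gamma_0$ it has $r$ as a direct
summand. So $R(H_0)$ surjects onto $r(H_0)$, and therefore contains $F_2$.

Assume that the image of $R(H)$ in $GL_d(\F_\ell)$ is solvable for infinitely
many primes $\ell$. By (L2), every element of the $z(d)$-th derived subgroup of
$R(H)$ is congruent to the identity modulo all these primes. That subgroup is
then trivial, which is impossible since $R(H)$ contains $F_2$. $\Box$

\medskip\noindent
{\em Proof of theorem \ref{main}:} Let $\Gamma$ be the mapping class group
containing $G$, and set $N=\Phi_f(G)$. Consider any homomorphism $q$ from
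$\Gamma$ to a finite group. By (\ref{funct}), $q(N)$ is a normal subgroup of
$q(G)$ contained in $\Phi_f(q(G))$, so it is nilpotent by lemma \ref{fr}.

Theorem \ref{linear}, applied to $H=N$, now forces $N$ to be virtually abelian.
It is finitely generated by lemma \ref{closed} and (M1). Proposition \ref{va}
gives the remaining assertions. $\Box$

\subsection{Proof of propositions \ref{level} and \ref{comm}}

We begin with the separating twists. The next lemma is known (compare
\cite{GM2,DS}), and we include the short argument.

\begin{lemma}\label{sep}
For every $x\in\K_g$ the element $\rho_p(x)$ is represented by a matrix in
$U_1$.
\end{lemma}
{\em Proof:} The mapping classes with this property form a normal subgroup of
$\M_g$, since $U_1$ is normal in $GL_n(\Oo)$. Two twists along essential
separating curves are conjugate when the curves cut $\Sigma$ into pieces of the
same genera. So it is enough to treat one curve $\gamma$ cutting off genus $k$,
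for each $1\leq k\leq g-1$.

Take a lollipop tree in which an edge $e$ of the tree separates $k$ loops from
the other $g-k$, and let $\gamma$ be the meridian of $e$. Each vector of the
basis of ${\cal S}_p$ given by (T1) meets the meridian disk only in the edge
$e$, which carries a definite color. By (\ref{twist}) the twist $T_\gamma$ acts
in this basis by a diagonal matrix whose entries are powers of $\zeta$. All
of them are congruent to $1$ modulo $h$. $\Box$

\medskip

If $X,Y\in U_1$, then
\[
XY-YX=(X-1)(Y-1)-(Y-1)(X-1)\equiv 0 \quad (\mbox{mod } h^2),
\]
and so $[X,Y]\in U_2$. The group $\D_g$ is generated by commutators of elements
of $\K_g$. Proposition \ref{level} therefore follows from lemma \ref{sep}.

The group $U_1$ has torsion, as the separating twists show. One step deeper the
situation changes, by a variant of Minkowski's classical lemma.

\begin{lemma}\label{roots}
If $X,Y\in U_2$ and $X^m=Y^m$ for some $m\geq 1$, then $X=Y$.
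\end{lemma}
{\em Proof:} By induction on the number of prime factors of $m$ we may assume
that $m=\ell$ is a prime. Let $v$ be the valuation at a prime ideal of $\Oo$
above $p$, normalized by $v(h)=1$. The valuation of a matrix is the least
valuation of its entries. We have $v(p)=p-1$, and $v(\ell)=0$ for $\ell\neq p$.
In both cases
\[
v(\ell)\leq \ell-1 .
\]

Write $X=1+B$ and $Y=1+C$, so that $v(B)\geq 2$ and $v(C)\geq 2$. Suppose that
$B\neq C$, and put $s=v(B-C)$. From the identity
\[
B^j-C^j=\sum_{i=0}^{j-1}B^i(B-C)C^{j-1-i}
\]
we get $v(B^j-C^j)\geq s+2(j-1)$. Now
\[
X^\ell-Y^\ell=\sum_{j=1}^{\ell}\binom{\ell}{j}(B^j-C^j).
\]
The term $j=1$ has valuation exactly $s+v(\ell)$. For $1<j<\ell$ the binomial
coefficient is divisible by $\ell$, so the term has valuation at least
$s+v(\ell)+2$. The term $j=\ell$ has valuation at least
$s+2(\ell-1)>s+v(\ell)$. Hence the sum is not zero, a contradiction. $\Box$

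\medskip

We can now prove proposition \ref{comm}. Suppose that $\rho_p(x)$ and
$\rho_p(y)$ generate a virtually solvable group. By (T2) its closure in
$PGL_n(\C)$ is a compact, virtually solvable Lie group. The identity component
of this closure is connected, compact and solvable, hence a torus, and it has
finite index. Thus there is $m\geq 1$ such that $\rho_p(x)^m$ and $\rho_p(y)^m$
commute.

By proposition \ref{level} we can represent $\rho_p(x)$ and $\rho_p(y)$ by
matrices $X,Y\in U_2$. The commutator $[X^m,Y^m]$ is a scalar matrix
$\lambda\cdot 1$, and it belongs to $U_2$. Its determinant is $1$, so
$\lambda^n=1$. Lemma \ref{roots} gives $\lambda=1$, which means that $X^m$ and
$Y^m$ commute.

The matrices $Y^mXY^{-m}$ and $X$ lie in $U_2$ and have the same $m$-th power.
By lemma \ref{roots} they are equal, so $X$ commutes with $Y^m$. Then
$XYX^{-1}$ and $Y$ have the same $m$-th power, and by the same lemma they are
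equal too. Therefore $X$ and $Y$ commute. $\Box$

\begin{remark}
{\rm The TQFT representations alone suffice to detect non-solvability: if
$H\subset\M_g$, $g\geq 3$, is not virtually abelian, then $\rho_p(H)$ is
non-solvable for all large primes $p$. Only the second case of theorem
\ref{tqft} needs an argument. It is proved in \cite{DS} that, for $g\geq 3$ and
$p\geq 5$, the kernel of $\rho_p$ lies in the subgroup generated by the
separating twists and the $p$-th powers of all twists. That subgroup acts
trivially on $H_1(\Sigma,\F_p)$. Hence $\rho_p(H)$ surjects onto the image of
$H$ in $Sp(2g,\F_p)$, which by (L2) is solvable for only finitely many $p$.}
\end{remark}

\subsection{Proof of proposition \ref{va}}

Set $N=\Phi_f(G)$. Being finitely generated and virtually abelian, $N$ has a
characteristic subgroup $L$ of finite index which is isomorphic to $\Z^k$ for
some $k\geq 0$. We write $L$ additively. For each integer $\ell\geq 1$ the
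subgroup $\ell L$ is normal in $G$. By (\ref{funct}) the finite group
$N/\ell L$ is contained in $\Phi_f(G/\ell L)$, so it is nilpotent by lemma
\ref{fr}. In particular $N/L$ is nilpotent.

Let $\ell$ be a prime which does not divide the index of $L$ in $N$. Then
$L/\ell L$ is the Sylow $\ell$-subgroup of $N/\ell L$, and it is abelian. A
finite nilpotent group is the direct product of its Sylow subgroups, so
$L/\ell L$ is central in $N/\ell L$. It follows that $[N,L]\subset\ell L$ for
infinitely many primes $\ell$, whence $[N,L]$ is trivial. Thus $L$ is central in
$N$, with nilpotent quotient, and $N$ is nilpotent.

It remains to see that every maximal subgroup $M$ of infinite index in $G$
contains $N$. Suppose that it does not. Let $\overline G$ be the permutation
group induced by $G$ on the infinite set $G/M$. It is primitive, so all its
non-trivial normal subgroups are transitive. This applies to the image
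$\overline N$ of $N$, which is therefore infinite.

Choose a characteristic subgroup $\overline L$ of finite index in $\overline N$
isomorphic to $\Z^j$; here $j\geq 1$. Both $\overline L$ and $2\overline L$ are
non-trivial normal subgroups of $\overline G$, so both are transitive. But a
transitive abelian permutation group acts freely, and has no proper transitive
subgroup. This contradiction shows that $N\subset\Phi(G)$. The other inclusion
holds by definition. $\Box$

\subsection{Surfaces with boundary or marked points}

We finally prove lemma \ref{closed}. Let $S$ be a surface of finite type and
$\Gamma$ its mapping class group. If $S$ has boundary, glue a one-holed surface
of genus two along each boundary component. Extension by the identity embeds
$\Gamma$ in the mapping class group of the resulting surface (\cite{FM},
theorem 3.18; the case of an annulus is clear). We may therefore assume that $S$
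is closed.

If $S$ is a sphere with at most two marked points, then $\Gamma$ is finite and
there is nothing to prove. The torus has the same mapping class group as the
torus with one marked point. In all the other cases, the orbifold obtained by
turning each marked point into a cone point of order $7$ is hyperbolic.

The fundamental group of this orbifold is infinite, finitely generated,
residually finite and virtually torsion-free. It thus has torsion-free
characteristic subgroups of arbitrarily large finite index. One of them defines
a regular, possibly branched, covering $\Sigma\to S$, where $\Sigma$ is closed
of genus $g\geq 3$. Let $Q$ be the finite group of deck transformations.

Every homeomorphism of $S$ which preserves the set of marked points lifts to
$\Sigma$. By the theorem of Birman and Hilden, in the form proved by Maclachlan
and Harvey \cite{BiHi,MH}, the classes of all these lifts form a subgroup
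$\widetilde\Gamma\subset\M_g$ which fits in an exact sequence
\[
1\longrightarrow Q\longrightarrow\widetilde\Gamma\longrightarrow\Gamma
\longrightarrow 1 .
\]
Intersect $\widetilde\Gamma$ with a torsion-free subgroup of finite index in
$\M_g$, provided by (M2). The intersection meets $Q$ trivially, so it maps
isomorphically onto a subgroup of finite index in $\Gamma$. This proves lemma
\ref{closed}, and completes the proof of theorems \ref{linear} and \ref{main}.
$\Box$

\end{document}
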